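\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\dB}{\overline\partial_{\B}}
\newcommand{\OO}{\Omega}
\newcommand{\Sub}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\cI}{\overline I}
\newcommand{\cG}{\overline G}
\newcommand{\cS}{\overline\Sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[A Riemann mapping theorem for monogenic functions]{A Riemann mapping theorem for monogenic functions on hypercomplex subspaces}
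\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Riemann mapping theorem for the Cauchy-Riemann operator of a hypercomplex subspace of a real alternative *-algebra. Every bounded convex domain that is of class $C^1$ or strictly convex is the image of the strip $|\RE|<1$ under a monogenic diffeomorphism. No symmetry is required and the dimension is arbitrary. The maps are monotone solutions of the Riesz system, and we characterize the bounded $C^1$ domains that are images of such solutions. We also obtain a boundary correspondence theorem and a normalization that makes the map unique. The results apply to Fueter-regular functions, to Clifford and octonionic monogenic functions and to harmonic gradients.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this work is to prove an analogue of the Riemann mapping theorem for monogenic functions. These are the solutions of the generalized Cauchy-Riemann systems over the quaternions, the Clifford algebras and the octonions \cite{BDS}. Perotti \cite{Perotti} treated these systems together, by means of the Cauchy-Riemann operator of a \emph{hypercomplex subspace} $M$ of an alternative *-algebra, and related them to the slice-regular functions of \cite{GS,GP}. Both function theories reproduce much of the analytic side of complex analysis. Its central geometric theorem has been harder to carry over. Conformal maps in dimension at least three are M\"obius transformations. Slice-regular Riemann maps are known for axially symmetric domains \cite{GGS}, but they cannot reach even a general ellipsoid (Remark~\ref{rem:slice}). Monogenic functions cannot be composed or multiplied, so the usual proof of Riemann's theorem is not available for them.

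The mapping problem for monogenic functions has a long history. Lavrent'ev \cite{Lav62,Lav64} looked for spatial substitutes of conformal maps and proposed the gradients of harmonic functions, which were studied further by Yanushauskas \cite{Yan}. Up to a reflection, these are the solutions of the Riesz system \cite{SW}, and they are monogenic. Lewy \cite{Lewy} and Gleason and Wolff \cite{GW} studied their Jacobians. Within hypercomplex analysis there are results of Bloch and Schwarz type \cite{GM,Nguyen}, and there are formal and numerical constructions of maps onto the ball by Bergman and Szeg\H o kernels \cite{BFG,GCK}. We know of no earlier theorem that gives monogenic diffeomorphisms from one fixed domain onto all smooth bounded convex domains, in any dimension greater than two.

We show that the strip $\Sigma=\{|\RE|<1\}\subset M$ is such a domain. More precisely, we consider the solutions of the Riesz system whose differential has positive definite symmetric part, and call them \emph{monotone Riesz maps}. We prove that \emph{a bounded domain with $C^1$ boundary is the image of $\Sigma$ under a monotone Riesz map if and only if it is convex in the real direction and its projection along the real axis is convex} (Theorem~\ref{thm:main} and Corollary~\ref{cor:iff}). Smoothness is needed only for the projection, and it can be replaced by strict convexity. Some condition of this kind is necessary when $\dim M\ge4$ (Proposition~\ref{pro:cube}). The strip is in turn a slice-regular image of the unit ball, so the two function theories together map the ball onto all these domains (Corollary~\ref{cor:ball}).

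The classical companions of Riemann's theorem also have counterparts. For strictly convex domains the maps extend homeomorphically to the closed strip (Theorem~\ref{thm:boundary}). For smooth, positively curved domains there is exactly one map for each continuous function on the boundary of the projection (Theorem~\ref{thm:unique}). Our maps go from the model to the given domain. Their inverses are in general not monogenic, and we make no claim about monogenic maps with the ball as source.

Prescribing the image of a gradient is a second boundary value problem. For equations with convex solutions such problems are solved in \cite{Caffarelli,BW}. A harmonic potential is saddle-shaped, and we use a different method. After a Legendre transform in the imaginary variables, the condition that the image lie in the domain becomes a bound on slopes, and this bound is stable under suprema. We can then use Perron's method, as Beurling did for a planar free boundary problem \cite{Beurling}. The use of convex envelopes of supersolutions comes from Alvarez, Lasry and Lions \cite{ALL}. The main difficulty is that the solutions depend on infinitely many parameters, so that approximate solutions can collapse. We prevent this with an extremal problem, whose functional is modelled on the dual problem of martingale transport \cite{BBST}. In the plane, our maps are conformal maps onto domains convex in one direction, for which see \cite{HS}.

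The paper is organized as follows. Section~\ref{sec:pre} introduces monotone Riesz maps and gives the necessary conditions on their images. Section~\ref{sec:main} contains the mapping theorem and its proof. Section~\ref{sec:boundary} deals with boundary behaviour and uniqueness. In Section~\ref{sec:ex} we give a counterexample, compare the result with slice analysis and discuss particular algebras. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

Let $A$ be a real alternative *-algebra with unity. A \emph{hypercomplex subspace} of $A$ is a real subspace $M$ of dimension $m+1\ge3$ that contains $\R$ and lies in the quadratic cone of $A$. We need only the following facts from \cite[\S3]{Perotti}. The space $M$ is Euclidean and has an orthonormal basis $\B=(1,e_1,\dots,e_m)$, where the $e_i$ are anticommuting square roots of $-1$. We write $(t,x)\in\R\times\R^m$ for the point $t+\sum x_ie_i$. The operators
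\[
\dB=\tfrac12\Big(\partial_t+\sum_{i=1}^m e_i\partial_{x_i}\Big),\qquad
\partial_\B=\tfrac12\Big(\partial_t-\sum_{i=1}^m e_i\partial_{x_i}\Big)
\]
satisfy $4\dB\partial_\B=\Delta$, the Laplacian of $M$. A function $f$ is \emph{monogenic} if $\dB f=0$.

We set $I=(-1,1)$ and $\Sigma=I\times\R^m$. The symbols $\nabla$ and $D^2$ always refer to the $m$ imaginary variables only.

Let $\OO\subset M$ be a bounded domain. Its \emph{shadow} $G\subset\R^m$ is its image under the projection $(s,y)\mapsto y$. We say that $\OO$ is \emph{convex in the real direction} if it meets every line parallel to $\R$ in a connected set. In this case
\begin{equation}\label{eq:omega}
\OO=\{(s,y): y\in G,\ a(y)<s<b(y)\},
\end{equation}
where $a<b$ are bounded, $a$ is upper semicontinuous and $b$ is lower semicontinuous.

\subsection{Partial Legendre transforms}

For a function $u$ on $\cS$, and a function $v$ on $\cI\times K$ with $K\subset\R^m$, we set
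\[
u^*(t,y)=\sup_{x\in\R^m}\big(\ip xy-u(t,x)\big),\qquad
v^*(t,x)=\sup_{y\in K}\big(\ip xy-v(t,y)\big).
\]
We use standard convex analysis, for which we refer to \cite{Rock}. In particular, if differentiable convex functions on $\R^m$ converge pointwise to a differentiable function, their gradients converge locally uniformly \cite[Thm.~25.7]{Rock}.

Suppose that $u$ and $v=u^*$ are smooth, with $D^2u>0$. At corresponding points $y=\nabla u(t,x)$, $x=\nabla v(t,y)$ we have $u_t=-v_t$ and $D^2u=(D^2v)^{-1}$. Differentiating the first identity in $t$, with $x$ fixed, gives
\begin{equation}\label{eq:L}
-\Delta u=\LL v:=v_{tt}-\tr\big((D^2v)^{-1}\big)-\ip{(D^2v)^{-1}\nabla v_t}{\nabla v_t}.
\end{equation}

\begin{lemma}\label{lem:corner}
Let $u$ be Lipschitz on $\cS$, harmonic on $\Sigma$ and convex in $x$. Then the functions $u(\pm1,\cdot)$ are differentiable. Consequently $\nabla u$ is continuous on $\cS$.
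\end{lemma}

The proof is in the Appendix.

\subsection{Monotone Riesz maps}

\begin{definition}
A \emph{monotone Riesz map} is a map $f:\Sigma\to M$ of the form
\[
f=-2\partial_\B u=(-u_t,\nabla u),
\]
where $u:\Sigma\to\R$ is harmonic and $D^2u$ is positive definite. We call $u$ a \emph{potential} and $u^*$ a \emph{dual potential} of $f$.
\end{definition}

If $f$ is bounded, then $u$ is Lipschitz, and we extend it to $\cS$ by continuity.

\begin{proposition}\label{pro:basic}
Let $f$ be a bounded monotone Riesz map with potential $u$, and let $v=u^*$.
\begin{itemize}
\item[(a)] $f$ is monogenic, and it is a real analytic sense-preserving diffeomorphism onto a domain $\OO$.
\item[(b)] For every $t$, the shadow $G$ of $\OO$ is the interior of $\{v(t,\cdot)<\infty\}$. In particular $G$ is convex. The map $(t,x)\mapsto(t,\nabla u)$ is a diffeomorphism of $\Sigma$ onto $I\times G$. On $I\times G$ we have $\LL v=0$ and
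\begin{equation}\label{eq:f}
f(t,\nabla v(t,y))=(v_t(t,y),y).
\end{equation}
\item[(c)] $\OO$ is convex in the real direction, and $v_t(\cdot,y)$ increases strictly from $a(y)$ to $b(y)$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\dB f=-\frac12\Delta u=0$. The symmetric part of the differential of $f$ is block diagonal, with blocks $-u_{tt}=\tr D^2u$ and $D^2u$. It is positive definite. Hence the Jacobian is positive and, since $\Sigma$ is convex, $f$ is injective. This proves (a).

The set $\{v(t,\cdot)<\infty\}$ does not depend on $t$, because $u_t$ is bounded. By \cite[Thm.~26.5]{Rock}, $\nabla u(t,\cdot)$ maps $\R^m$ bijectively onto the interior of this set, with inverse $\nabla v(t,\cdot)$. With \eqref{eq:L} this gives (b). Finally $\LL v=0$ implies $v_{tt}>0$, so (c) follows from \eqref{eq:f}.
\end{proof}

\section{The mapping theorem}\label{sec:main}

The necessary conditions of Proposition~\ref{pro:basic} are very nearly sufficient.

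\begin{theorem}[Riemann mapping theorem for monogenic functions]\label{thm:main}
Let $\OO\subset M$ be a bounded domain, convex in the real direction, with convex shadow $G$. Assume one of the following:
\begin{itemize}
\item[(i)] $\partial G$ is of class $C^1$;
\item[(ii)] $G$ is strictly convex, i.e., $\partial G$ contains no segment;
\item[(iii)] $\OO$ contains a cylinder $(s_0-\delta,s_0+\delta)\times G$ with $\delta>0$.
\end{itemize}
Then there is a monotone Riesz map, and hence a monogenic diffeomorphism, of $\Sigma$ onto $\OO$.
\end{theorem}

The functions $a$ and $b$ in \eqref{eq:omega} need not be continuous.

\begin{corollary}\label{cor:iff}
A bounded domain with $C^1$ boundary is the image of a monotone Riesz map if and only if it is convex in the real direction and has convex shadow. Every bounded convex domain that is of class $C^1$ or strictly convex is such an image.
\end{corollary}

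\begin{proof}
Necessity is Proposition~\ref{pro:basic}. Let $\partial\OO$ be of class $C^1$ and let $G$ be convex. Given $\eta\in\partial G$, choose $(s,\eta)\in\partial\OO$. If $\Pi$ is a supporting hyperplane of $G$ at $\eta$, then $\R\times\Pi$ must be the tangent hyperplane of $\partial\OO$ at $(s,\eta)$. So $\Pi$ is unique, and (i) holds. If $\OO$ is strictly convex, a segment in $\partial G$ would lift to a segment in $\partial\OO$, so (ii) holds.
\end{proof}

In the rest of this section $\OO$ is as in \eqref{eq:omega}, $G$ is convex, and $L$ is a bound for $|a|$ and $|b|$.

\subsection{Subsolutions}

Let $K\subseteq\cG$ be a convex body, i.e., a compact convex set with nonempty interior. Let $h_K(x)=\max_{y\in K}\ip xy$ be its support function.

\begin{definition}
We denote by $\Sub(K)$ the set of bounded functions $v$ on $\cI\times K$ such that $v$ is convex and lower semicontinuous in $y$, $v$ is Lipschitz in $t$ uniformly in $y$, and $v^*$ is superharmonic on $\Sigma$. We denote by $\Sub_\OO(K)$ the set of those $v\in\Sub(K)$ that satisfy
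\begin{equation}\label{eq:slope}
a(y)\le\frac{v(t',y)-v(t,y)}{t'-t}\le b(y)\qquad\text{for } -1\le t<t'\le1
\end{equation}
at every $y\in\inte K$.
\end{definition}

Let $v\in\Sub(K)$. Then $v^*$ is Lipschitz on $\cS$, and $v^{**}$ equals $v$ for $y\in K$ and $+\infty$ otherwise. Being superharmonic and convex in $x$, the function $v^*$ is concave in $t$. Hence $v$ is convex in $t$, and it suffices to check \eqref{eq:slope} for the one-sided derivatives at $t=\pm1$. The values of $v(t,\cdot)$ on $\partial K$ are limits along segments from the interior. So the elements of $\Sub_\OO(K)$ are $L$-Lipschitz in $t$ for all $y\in K$.

\begin{lemma}\label{lem:ops}
The following functions belong to $\Sub(K)$:
\begin{itemize}
\item[(a)] $U^*$, if $U$ is Lipschitz on $\cS$, superharmonic on $\Sigma$, and $U-h_K$ is bounded;
\item[(b)] the supremum of a nonempty family in $\Sub(K)$ that is uniformly bounded above and uniformly Lipschitz in $t$;
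\item[(c)] $v+g$, if $v\in\Sub(K)$ and $g=g(y)$ is a convex function on $\R^m$;
\item[(d)] any continuous $v$ on $\cI\times K$ that is Lipschitz in $t$ uniformly in $y$ and smooth on $I\times\inte K$, with $D^2v>0$ and $\LL v\ge0$ there.
\end{itemize}
\end{lemma}

This lemma is also proved in the Appendix. Note that the operations in (b) and (c) preserve \eqref{eq:slope}.

\begin{lemma}\label{lem:seed}
Let $K_0\subset G$ be compact. There is a smooth function $w_0$ on $\cI\times\R^m$ that satisfies \eqref{eq:slope} for $y\in K_0$ and whose restrictions belong to $\Sub(K)$ for all $K$.
\end{lemma}

\begin{proof}
Since $\OO$ is open, a partition of unity gives $c\in C_c^\infty(\R^m)$ and $\delta>0$ with $a+\delta\le c\le b-\delta$ on $K_0$. Put $w_0=tc(y)+\frac\delta2t^2+R|y|^2$. If $R$ is large, then $D^2w_0>0$ and $\LL w_0\ge0$, so Lemma~\ref{lem:ops}(d) applies.
\end{proof}

\subsection{Maximal subsolutions}

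We call $v\in\Sub_\OO(K)$ \emph{maximal} if the only $w\in\Sub_\OO(K)$ with $w\ge v$ and $w(1,\cdot)=v(1,\cdot)$ on $\partial K$ is $v$ itself. For any $v\in\Sub_\OO(K)$, the family of all such $w$ is uniformly bounded above, by convexity in $y$ and the Lipschitz bound in $t$. By Lemma~\ref{lem:ops}(b), its supremum is a maximal majorant of $v$ with the same values on $\{1\}\times\partial K$.

We want the two faces of the strip to be sent to the graphs of $a$ and $b$. The next definition is a weak form of this requirement that survives passage to limits.

\begin{definition}\label{def:bc}
Let $u$ be as in Lemma~\ref{lem:corner} and let $O\subseteq G$ be open. We say that $u$ \emph{satisfies the boundary condition over $O$} if the following hold for every $\sigma\in\R$ and every open $N\subseteq\R^m$.
\begin{itemize}
\item[$(+)$] If $\nabla u(1,N)\subseteq\{y\in O:b(y)>\sigma\}$, then the even extension of $u+\sigma t$ across $t=1$ is subharmonic on $(0,2)\times N$.
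\item[$(-)$] If $\nabla u(-1,N)\subseteq\{y\in O:a(y)<\sigma\}$, then the even extension of $u+\sigma t$ across $t=-1$ is subharmonic on $(-2,0)\times N$.
\end{itemize}
\end{definition}

The two subsets of $O$ in this definition are open, by the semicontinuity of $a$ and $b$.

\begin{proposition}\label{pro:maximal}
If $v\in\Sub_\OO(K)$ is maximal, then $u=v^*$ is harmonic and satisfies the boundary condition over $\inte K$.
\end{proposition}

\begin{proof}
Let $U$ be the Poisson integral in $\Sigma$ of the boundary values of $u$. Thus $U(t,\cdot)$ is a sum of convolutions of $u(\pm1,\cdot)$ with two positive kernels. These kernels have total mass one and first moments bounded uniformly in $t$. Hence $U$ is convex in $x$ and $U-u$ is bounded. The maximum principle for bounded functions in a strip gives $U\le u$.

Therefore $w=U^*$ satisfies $w\ge v$, with equality at $t=\pm1$. Since $U$ is concave in $t$, $w$ is convex in $t$. So its slopes in $t$ lie between the one-sided derivatives of $v$ at $t=\pm1$. As $w^*=U$, we get $w\in\Sub_\OO(K)$. By maximality $w=v$, and $u=U$ is harmonic.

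We now prove $(+)$. Let $\tilde u$ be the even extension of $u+\sigma t$. Let $B$ be a ball centred on $\{t=1\}$ with $\overline B\subset(0,2)\times N$. Let $h$ be the harmonic function on $B$ with boundary values $\tilde u$. It is even, so $h_t=0$ for $t=1$. Since $\tilde u$ is harmonic for $t\ne1$, it suffices to show that $\tilde u\le h$.

Suppose that $\gamma=\max_{\overline B}(\tilde u-h)>0$. For $0<\epsilon<\gamma$ define
\[
U=\min(u,\ h-\sigma t+\gamma-\epsilon)\ \text{ on }B\cap\cS,\qquad U=u\ \text{ on }\cS\setminus B.
\]
Then $U=u$ outside a compact subset of $B$, so $U$ is Lipschitz and superharmonic. Moreover $u-\epsilon\le U\le u$ and $U\ne u$. By Lemma~\ref{lem:ops}(a), $w=U^*$ belongs to $\Sub(K)$. We have $w\ge v$, with equality for $t\le0$. Also $w\ne v$, because $w^*\le U$.

Let $y\in K$ be such that $w(1,y)>v(1,y)$. The supremum defining $w(1,y)$ is attained at a point $x$ with $U(1,x)<u(1,x)$. Then $(1,x)\in B$ and
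\[
u(1,x)+v(1,y)\le\ip xy+\epsilon .
\]
As $\epsilon\to0$, every limit point $(\bar x,\bar y)$ of such pairs satisfies $\bar x\in N$ and $u(1,\bar x)+v(1,\bar y)\le\ip{\bar x}{\bar y}$. This means that $\bar y=\nabla u(1,\bar x)$. Hence, if $\epsilon$ is small, all such points $y$ lie in the open set $\{y\in\inte K:b(y)>\sigma\}$. In particular $w(1,\cdot)=v(1,\cdot)$ on $\partial K$. Furthermore, for $t$ near $1$,
\[
w(t,y)\ge\ip xy-h(t,x)+\sigma t-\gamma+\epsilon,
\]
with equality at $t=1$. So the left derivative of $w(\cdot,y)$ at $t=1$ is at most $\sigma<b(y)$.

At the remaining points $y$ we have $w(1,y)=v(1,y)$ and $w\ge v$, so the left derivative of $w$ is at most that of $v$. Thus $w\in\Sub_\OO(K)$, which contradicts maximality.

The proof of $(-)$ is symmetric. In that case $w(1,\cdot)=v(1,\cdot)$ on all of $K$.
\end{proof}

\begin{proposition}\label{pro:onto}
Let $u$ be Lipschitz on $\cS$, harmonic on $\Sigma$ and convex in $x$, and let it satisfy the boundary condition over $G$. Suppose that $v=u^*$ is infinite for $y\notin\cG$, and that it is finite and satisfies \eqref{eq:slope} for $y\in G$. Then $-2\partial_\B u$ is a monotone Riesz map of $\Sigma$ onto $\OO$.
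\end{proposition}

\begin{proof}
For a unit vector $\xi\in\R^m$, the function $u_{\xi\xi}$ is harmonic and nonnegative. If it had a zero, it would vanish identically, and $\{v(t,\cdot)<\infty\}$ would lie in a hyperplane. Hence $D^2u>0$. By Proposition~\ref{pro:basic}, it remains to show that $v_t(t,y)$ tends to $b(y)$ as $t\to1$ and to $a(y)$ as $t\to-1$, for every $y\in G$. We prove the first assertion; the second is symmetric.

Let $\sigma<b(y)$. The points $\nabla v(t,y)$, $t\in I$, form a bounded set, because $v$ is convex in $y$ and locally bounded on $\cI\times G$. Choose $t_j\to1$ such that $x_j=\nabla v(t_j,y)$ converges to a point $\bar x$. By Lemma~\ref{lem:corner}, $\nabla u(1,\bar x)=y$. So the even extension $\tilde u$ of $u+\sigma t$ is subharmonic near $(1,\bar x)$. In a small ball centred at this point, its Riesz decomposition is
\[
\tilde u(z)=h(z)-\int|z-\zeta|^{1-m}\,d\lambda(\zeta).
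\]
Here $\lambda$ is a finite positive measure carried by $\{t=1\}$, and $h$ is harmonic and even. For $t<1$ the integral is nondecreasing in $t$, so $u_t+\sigma\le h_t$. Therefore
\[
v_t(t_j,y)=-u_t(t_j,x_j)\ge\sigma-h_t(t_j,x_j)\longrightarrow\sigma .
\]
Since $\sigma<b(y)$ is arbitrary, and $v_t(\cdot,y)$ is increasing and at most $b(y)$, the limit is $b(y)$.
\end{proof}

\subsection{An extremal problem}

The class $\Sub_\OO(\cG)$ may be empty, so we exhaust $G$ from inside. Fix a probability measure $\mu$ whose support is $\partial G$. Its barycentre lies in $G$, and after a translation we may assume that it is $0$. For $0<r<1$ let $K_r=r\cG\subset G$ and
\[
J_r(v)=\int_{\partial G}v(1,r\eta)\,d\mu(\eta)-v(1,0),\qquad v\in\Sub_\OO(K_r).
\]
The class $\Sub_\OO(K_r)$ is nonempty by Lemma~\ref{lem:seed}, and $J_r\ge0$ by Jensen's inequality. Choose $v_r\in\Sub_\OO(K_r)$ with
\begin{equation}\label{eq:almost}
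J_r(v_r)<\inf J_r+1 .
\end{equation}
Passing to the maximal majorant does not increase $J_r$, so we may take $v_r$ maximal. Adding an affine function of $y$ changes neither $J_r$ nor maximality. Hence we may also assume that
\begin{equation}\label{eq:norm}
v_r(1,\cdot)\ge v_r(1,0)=0,\qquad\text{and therefore}\qquad v_r\ge-2L .
\end{equation}

The infimum of $J_r$ may tend to infinity as $r\to1$. We show that the almost minimizers nevertheless stay locally bounded.

\begin{proposition}\label{pro:cap}
Assume \textup{(i)}, \textup{(ii)} or \textup{(iii)}. Let $P\subset\R^m$ be an open half-space that meets $G$. Then there is a constant $C_P$ such that
\[
\inf_{P\cap K_r}v_r(1,\cdot)\le C_P\qquad\text{for all $r$ close enough to $1$.}
\]
\end{proposition}

\begin{proof}
Write $P=\{y:\ip y\xi>\alpha\}$ and let $\eta_0\in\partial G\cap P$ maximize $\ip\cdot\xi$ on $\cG$. Let $T\subset P$ be a compact neighbourhood of $\eta_0$ in $\partial G$. Then $\mu(T)>0$.

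In case (iii), the function $s_0t+\frac\delta2t^2+\frac m{2\delta}|y|^2$ belongs to every $\Sub_\OO(K_r)$. So $J_r(v_r)\le C$, with $C$ independent of $r$. Since $rT\subset P$ for $r$ close to $1$, \eqref{eq:norm} gives the claim with $C_P=C/\mu(T)$.

Now assume (i) or (ii), and put $F=\partial G\setminus P$. We first construct a convex function $g$ on $\R^m$ such that
\begin{equation}\label{eq:g}
g>1\ \text{ on }F,\qquad\int g\,d\mu<0 .
\end{equation}
If $F$ is empty, take $g=-1$. Otherwise, observe that no supporting hyperplane of $G$ contains both $\eta_0$ and a point of $F$. This is clear in case (ii). In case (i) the only supporting hyperplane at $\eta_0$ lies in $P$. By compactness we can shrink $T$ so that no supporting hyperplane meets both $T$ and $F$. For each $\eta\in F$ there is then an affine function $\ell_\eta$ with
\[
\ell_\eta\ge0\ \text{ on }\cG,\qquad \ell_\eta(\eta)=0,\qquad \ell_\eta\ge3/\mu(T)\ \text{ on }T.
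\]
Finitely many of the sets $\{\ell_\eta<1\}$ cover $F$. The maximum $g$ of the corresponding functions $2-\ell_\eta$ satisfies \eqref{eq:g}.

By continuity there is $\rho<1$ such that
\[
g>1\ \text{ on }\cG\setminus(\rho G\cup P),\qquad \int g(r\eta)\,d\mu(\eta)<0\ \text{ for }\rho<r<1 .
\]
Take $w_0$ from Lemma~\ref{lem:seed} with $K_0=K_\rho$, and add a constant so that $w_0(1,0)=2$. Choose
\[
\Lambda>2L+\max_{\cI\times\cG}w_0,\qquad C_P=\Lambda\Big(1+\max_{\cG}|g|\Big).
\]
These choices do not depend on $r$.

Suppose that $v_r(1,\cdot)>C_P$ on $P\cap K_r$ for some $r\in(\rho,1)$. Considering separately $y\in P$ and $y\notin P$, we obtain
\[
v_r+\Lambda g\ge\Lambda-2L>w_0\qquad\text{on }\cI\times(K_r\setminus\rho G).
\]
By Lemma~\ref{lem:ops}, $w=\max(v_r+\Lambda g,\,w_0)$ belongs to $\Sub(K_r)$. For $y\in\rho G$ both functions in the maximum satisfy \eqref{eq:slope}. For the other $y$, including those in $\partial K_r$, we have $w=v_r+\Lambda g$. Hence $w\in\Sub_\OO(K_r)$ and
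\[
J_r(w)\le J_r(v_r)+\Lambda\int g(r\eta)\,d\mu(\eta)-w_0(1,0)<J_r(v_r)-2 .
\]
This contradicts \eqref{eq:almost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that $v_r(1,y)$ stays bounded as $r\to1$, for each $y\in G$. Suppose that it tends to infinity along a sequence. Choose a subgradient of $v_r(1,\cdot)$ at $y$. It is nonzero by \eqref{eq:norm}; let $\xi_r$ be its direction. Along a subsequence $\xi_r\to\xi$. We have $v_r(1,z)\ge v_r(1,y)$ whenever $z\in K_r$ and $\ip{z-y}{\xi_r}\ge0$. Take $\epsilon>0$ so small that $P=\{z:\ip{z-y}\xi>\epsilon\}$ meets $G$. Since $G$ is bounded, eventually $v_r(1,\cdot)\ge v_r(1,y)$ on $P\cap K_r$. This contradicts Proposition~\ref{pro:cap} and proves the claim.

By convexity, the functions $v_r$ and their subgradients in $y$ are therefore locally uniformly bounded on $\cI\times G$ as $r\to1$.

The functions $u_r=v_r^*$ are harmonic by Proposition~\ref{pro:maximal}. They are uniformly Lipschitz on $\cS$, and \eqref{eq:norm} gives $u_r(1,0)=0$ and $u_r\le h_{\cG}+2L$. Along a sequence $r\to1$ they converge locally uniformly on $\cS$ to a Lipschitz function $u$, harmonic on $\Sigma$ and convex in $x$. We check the remaining hypotheses of Proposition~\ref{pro:onto}.

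Since $u\le h_{\cG}+2L$, the function $u^*$ is infinite for $y\notin\cG$. For $y\in G$, the supremum in $v_r(t,y)=\sup_x(\ip xy-u_r(t,x))$ is attained in a bounded set independent of $r$. Hence $v_r(t,y)\to u^*(t,y)$. So $u^*$ is finite and satisfies \eqref{eq:slope} on $G$.

Finally, let $N$ and $\sigma$ be as in $(+)$ for $u$ and $O=G$. Let $N'$ be open with compact closure in $N$. By Lemma~\ref{lem:corner}, all the functions $u_r(1,\cdot)$ and $u(1,\cdot)$ are differentiable, so the gradients converge uniformly on $N'$. Thus $\nabla u_r(1,N')\subseteq\{y\in rG:b(y)>\sigma\}$ for $r$ close to $1$. By Proposition~\ref{pro:maximal}, the even extensions of $u_r+\sigma t$ are subharmonic on $(0,2)\times N'$, and so is their limit. The same argument gives $(-)$.

Proposition~\ref{pro:onto} now shows that $f=-2\partial_\B u$ maps $\Sigma$ onto $\OO$.
\end{proof}

\section{Boundary behaviour and uniqueness}\label{sec:boundary}

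\subsection{Boundary correspondence}

Suppose that $a$ and $b$ extend continuously to $\cG$ and have a common value $c(\eta)$ at each $\eta\in\partial G$. We then say that $\OO$ \emph{has an equator}, namely $\Gamma=\{(c(\eta),\eta):\eta\in\partial G\}$. Every bounded strictly convex domain has an equator, because exactly one point of its closure lies over each point of $\partial G$.

\begin{theorem}\label{thm:boundary}
If $\OO$ has an equator $\Gamma$, then every monotone Riesz map onto $\OO$ extends to a homeomorphism of $\cS$ onto $\overline\OO\setminus\Gamma$.
\end{theorem}

\begin{proof}
Let $u$ be a potential and $v=u^*$. By Proposition~\ref{pro:basic}(c) and Dini's theorem, $v_t$ extends continuously to $\cI\times G$. Since $a\le v_t\le b$, it extends continuously to $\cI\times\cG$. By Lemma~\ref{lem:corner}, $f=(v_t(t,\nabla u),\nabla u)$ is continuous on $\cS$.

Suppose that $\nabla u(1,\bar x-\xi)=\nabla u(1,\bar x+\xi)$ with $\xi\ne0$. On the segment between these points, $u(1,\cdot)$ is affine and $\nabla u(1,\cdot)$ is constant. So $f(1,\cdot)$ is constant there too. The function
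\[
E(t,x)=u(t,x+\xi)+u(t,x-\xi)-2u(t,x)
\]
is harmonic and positive on $\Sigma$, and $E(1,\bar x)=E_t(1,\bar x)=0$. This contradicts Hopf's lemma.

Thus $\nabla u(1,\cdot)$ is injective. Its image is an open subset of $\cG$ that contains $G$, so it equals $G$. The same holds at $t=-1$. Hence $f$ is a continuous bijection of $\cS$ onto
\[
\{(s,y):y\in G,\ a(y)\le s\le b(y)\}=\overline\OO\setminus\Gamma .
\]
It is proper, because the subgradients of $v$ in $y$ are locally bounded on $\cI\times G$. So it is a homeomorphism.
\end{proof}

\subsection{A maximum principle and the normalization of the map}

\begin{proposition}\label{pro:max}
Let $v$ be a dual potential of a monotone Riesz map onto a bounded domain $\OO$. Let $K\subset G$ be a convex body and let $w\in\Sub_\OO(K)$ be continuous. Then the maximum of $w-v$ over $\cI\times K$ is attained on $\cI\times\partial K$.
\end{proposition}

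\begin{proof}
Suppose that the maximum $\gamma$ is attained at $(t_0,y_0)$ with $y_0\in\inte K$. Let $u$ be the potential with $u^*=v$, and put
\[
E=w^*-u+\gamma,\qquad W=\{(t,x)\in\cS:\nabla u(t,x)\in\inte K\}.
\]
The set $W$ is open in $\cS$, and $W\cap\Sigma$ is connected by Proposition~\ref{pro:basic}(b). The function $E$ is superharmonic. Testing the supremum that defines $w^*$ at $y=\nabla u$ shows that $E\ge0$ on $W$.

If $E$ vanishes identically on $W\cap\Sigma$, then testing $w=w^{**}$ at $x=\nabla v$ gives $w\ge v+\gamma$ on $I\times\inte K$. So $w-v$ is constant and we are done. Otherwise $E>0$ on $W\cap\Sigma$, and we derive a contradiction.

If $x$ is a subgradient of $w(t,\cdot)$ at $y_0$, then
\begin{equation}\label{eq:E}
E(t,x)=\ip x{y_0}-w(t,y_0)-u(t,x)+\gamma\le v(t,y_0)-w(t,y_0)+\gamma .
\end{equation}
For $t=t_0$, such an $x$ is also a subgradient of $v(t_0,\cdot)$ at $y_0$. Hence $(t_0,x)\in W$ and $E(t_0,x)=0$. It follows that $t_0=\pm1$, say $t_0=1$.

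Take $t_j\uparrow1$ and subgradients $x_j$ of $w(t_j,\cdot)$ at $y_0$ that converge. Their limit $\bar x$ is a subgradient of $w(1,\cdot)$ at $y_0$, so $(1,\bar x)\in W$. Since $E$ is positive and superharmonic in a half-ball centred at $(1,\bar x)$, Hopf's lemma gives $E(t_j,x_j)\ge\kappa(1-t_j)$ for some $\kappa>0$ and all large $j$. By \eqref{eq:E}, the left derivative of $w(\cdot,y_0)$ at $t=1$ exceeds that of $v(\cdot,y_0)$ by at least $\kappa$. The latter is $b(y_0)$, so \eqref{eq:slope} fails for $w$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $\OO$ be a bounded convex domain whose boundary is smooth with positive principal curvatures. For every continuous $\psi:\partial G\to\R$ there is exactly one potential $u$ of a monotone Riesz map onto $\OO$ such that
\begin{equation}\label{eq:psi}
\lim_{G\ni y\to\eta}u^*(0,y)=\psi(\eta)\qquad\text{for all }\eta\in\partial G .
\end{equation}
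\end{theorem}

\begin{proof}
Since $\OO$ has an equator, \eqref{eq:psi} holds if and only if $u^*(t,y)\to\psi(\eta)+tc(\eta)$ for one value of $t$, and then the convergence is uniform in $t$.

If $v_1$ and $v_2$ are the dual potentials of two solutions, then $v_1-v_2\to0$ uniformly at $\partial G$. By Lemma~\ref{lem:ops}(d), both restrict to elements of $\Sub_\OO(K)$ for each convex body $K\subset G$. Letting $K$ exhaust $G$ in Proposition~\ref{pro:max} gives $v_1=v_2$.

For existence we construct a barrier. The support function of $G$ is a restriction of that of $\OO$. So $\partial G$ is smooth and positively curved, and $c$ is smooth. Extend $c$ smoothly to $\cG$ so that $a<c<b$ on $G$; this can be done as follows. Write $G=\{\varphi>0\}$, where $\varphi$ is smooth, $D^2\varphi<0$ on $\cG$ and $\nabla\varphi\ne0$ on $\partial G$. Balls of a fixed radius touch $\partial\OO$ from inside at the points of the equator. Hence any smooth extension of $c$ satisfies
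\begin{equation}\label{eq:thick}
a\le c-\delta\sqrt\varphi,\qquad c+\delta\sqrt\varphi\le b
\end{equation}
near $\partial G$, for some $\delta>0$. After modifying $c$ on a compact subset of $G$ by a partition of unity, and decreasing $\delta$, we get \eqref{eq:thick} on all of $G$.

Put $w_1=tc-(R-\frac\delta2t^2)\sqrt\varphi$. By \eqref{eq:thick}, it satisfies \eqref{eq:slope}. With $q=\nabla\sqrt\varphi$ we have
\[
H:=-D^2\sqrt\varphi\ge\varphi^{-1/2}(\kappa\,\mathrm{Id}+q\otimes q)
\]
for some $\kappa>0$. So $\tr H^{-1}$, $\ip{H^{-1}\nabla c}{\nabla c}$ and $\ip{H^{-1}q}q$ are all at most $C\sqrt\varphi$. For large $R$ we have $D^2w_1\ge\frac R2H$, and therefore $\LL w_1\ge(\delta-C'/R)\sqrt\varphi\ge0$. Thus $w_1$ is a continuous element of $\Sub_\OO(\cG)$.

Let $v$ be the supremum of all $w\in\Sub_\OO(\cG)$ with $w(1,\cdot)\le\psi+c$ on $\partial G$. It is a maximal element of $\Sub_\OO(\cG)$. By Propositions~\ref{pro:maximal} and~\ref{pro:onto}, $u=v^*$ is a potential of a monotone Riesz map onto $\OO$.

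Let $\eta\in\partial G$ and $\epsilon>0$. By strict convexity there are affine functions $\ell_1,\ell_2$ such that $w_1(1,\cdot)+\ell_1\le\psi+c\le\ell_2$ on $\partial G$, with both differences less than $\epsilon$ at $\eta$. Then $w_1(1,\cdot)+\ell_1\le v(1,\cdot)\le\ell_2$ on $\cG$. Hence $v(1,y)\to\psi(\eta)+c(\eta)$, which proves \eqref{eq:psi}.
\end{proof}

\begin{remark}
In the complex plane $\partial G$ consists of two points. Modulo constants, $\psi$ is then one real parameter, which corresponds to the translations of the strip. For $m\ge2$, Theorem~\ref{thm:unique} shows that the Riemann maps onto $\OO$ form an infinite-dimensional family, even when $\OO$ is a ball.
\end{remark}

\section{Complements and examples}\label{sec:ex}

\subsection{Convexity of the shadow is not sufficient}

\begin{proposition}\label{pro:cube}
Let $m\ge3$, $Q=(-1,1)^m$, $r_k=k/(k+1)$ and $\delta_k=1/k!$. The domain
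\[
\OO=\bigcup_{k\ge1}(-\delta_k,\delta_k)\times r_kQ
\]
is convex in the real direction and has convex shadow $Q$, but it is not the image of a monotone Riesz map.
\end{proposition}

\begin{proof}
Suppose that $v$ is a dual potential of such a map, and let $V=\frac12\int_{-1}^1v\,dt$. Then $|v-V|\le2$. Adding an affine function of $y$ to $v$ amounts to a translation in $x$, so we may assume that $V\ge0$.

From $\LL v=0$ we get $v_{\xi\xi}\ge1/v_{tt}$ for every unit vector $\xi$. For $y\in\partial(r_kQ)$ we have $\frac12\int_{-1}^1v_{tt}\,dt=\delta_{k+1}$, and Jensen's inequality gives $\frac12\int_{-1}^1v_{\xi\xi}\,dt\ge1/\delta_{k+1}$. So, if $y_F$ minimizes $V$ on a closed facet $F$ of $r_kQ$, then
\[
V(y)\ge\frac{|y-y_F|^2}{2\delta_{k+1}}\qquad\text{for }y\in F .
\]
The cube has $2m$ facets and $2^m>2m$ vertices, at mutual distances at least $2$. Hence some vertex $\omega$ of $Q$ has distance at least $1$ from all the points $y_F$. The same $\omega$ serves for infinitely many $k$, and we consider only these $k$.

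The affine function $\ell(y)=\ip y\omega-m+\frac12$ is at most $\frac12$ on $Q$, and it is positive there only if $|y-\omega|<\frac12$. Therefore $V\ge\ell/(4\delta_{k+1})$ on $\partial(r_kQ)$. The function
\[
w=\frac{\delta_k}2t^2+\frac m{2\delta_k}|y|^2+\frac{\ell(y)}{4\delta_{k+1}}
\]
belongs to $\Sub_\OO(r_k\overline Q)$, and $w-v\le m^2/\delta_k+2$ on $\cI\times\partial(r_kQ)$. By Proposition~\ref{pro:max}, the same bound holds on $\cI\times r_k\overline Q$. For a fixed $y\in Q$ with $\ell(y)>0$ we obtain
\[
v(0,y)\ge\tfrac14\ell(y)(k+1)!-m^2k!-2\longrightarrow\infty,
\]
which is absurd.
\end{proof}

We do not know whether there is such an example for $m=2$. We also leave open which convex polytopes are images of $\Sigma$, apart from those covered by condition (iii).

\subsection{Comparison with slice-regular functions}

The function $\frac4\pi\arctan$ maps the unit disc conformally onto the strip $|\RE z|<1$, and it commutes with complex conjugation. It and its inverse therefore induce slice-preserving slice-regular functions, which are real analytic \cite{GP}. They are mutually inverse diffeomorphisms between the unit ball of $M$ and $\Sigma$.

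\begin{corollary}\label{cor:ball}
Every domain in Theorem~\ref{thm:main} is the image of the unit ball of $M$ under a diffeomorphism $f\circ\frac4\pi\arctan$, with $f$ monogenic.\qed
\end{corollary}

\begin{remark}\label{rem:slice}
Slice-regular maps alone do not suffice. Let $g(\alpha+J\beta)=F_1(\alpha+i\beta)+JF_2(\alpha+i\beta)$ be a slice-regular homeomorphism of the unit ball of $\HH$ onto a bounded domain $\OO$. The functions $F_1,F_2$ are bounded and harmonic, and $F_2\not\equiv0$. So at some point of the unit circle they have radial limits $p$ and $q\ne0$. Then $\partial\OO$ contains the round two-dimensional sphere $\{p+Jq:J^2=-1\}$. By the interlacing of eigenvalues, an ellipsoid with four distinct axes contains no such sphere.
\end{remark}

\subsection{Examples: quaternions, Clifford algebras, octonions}

\subsubsection*{Quaternions}
For $M=\HH$, the monogenic functions are the Fueter-regular ones. Right multiplication by a unit quaternion preserves Fueter-regularity, and it can carry the real axis to any line through $0$. So a bounded $C^1$ domain of $\HH$ is a Fueter-regular diffeomorphic image of $\Sigma$ as soon as it is convex in \emph{some} direction and has convex projection along that direction.

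\subsubsection*{Clifford algebras and octonions}
Let $M$ be the paravector space of the Clifford algebra $\R_{0,m}$, or the algebra of octonions. Theorem~\ref{thm:main} gives $M$-valued monogenic diffeomorphisms. The parity of $m$ plays no role. Neither does associativity, since the potential is real-valued.

\subsubsection*{Harmonic gradients}
Apply Theorem~\ref{thm:main} to the reflection of $\OO$ in the hyperplane $s=0$. We obtain a harmonic function on a slab in $\R^{m+1}$ whose full gradient is a diffeomorphism onto $\OO$. For $m=2$, the case of the reduced quaternions, these are harmonic mappings in the sense of Lavrent'ev. Condition (iii) covers, for instance, boxes and L-shaped prisms with edges parallel to the axes.

\section*{Appendix: proofs of Lemmas \ref{lem:corner} and \ref{lem:ops}}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
Let $C_0$ be a Lipschitz constant of $u$. Suppose that $u(1,\cdot)$ has two subgradients $y\ne y'$ at a point $x$. After a rotation, $y-y'=(\kappa,0,\dots,0)$ with $\kappa>0$. On the cylinder $Z=\{(s,\xi):0<s<1,\ |\xi|<1\}$ consider the harmonic functions
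\begin{align*}
E(s,\xi)&=u(1-s,x+\xi)+u(1-s,x-\xi)-2u(1,x)+2C_0s,\\
p(s,\xi)&=-\tfrac2\pi\RE\big((s+i\xi_1)\log(s+i\xi_1)\big),\\
q(s,\xi)&=|\xi|^2+(m+1)s-ms^2 .
\end{align*}
They are continuous on $\overline Z$. By convexity, $E\ge0$ and $E(0,\xi)\ge\kappa|\xi_1|=\kappa p(0,\xi)$. Also $q\ge0$, and $q\ge1$ on $\partial Z\cap\{s>0\}$. With $C=\max_{\overline Z}p$, the maximum principle gives $E\ge\kappa(p-Cq)$. At $\xi=0$ this yields
\[
4C_0s\ge E(s,0)\ge\kappa\Big(\tfrac2\pi s\log\tfrac1s-C(m+1)s\Big),
\]
which is false for small $s$. The face $t=-1$ is treated in the same way. Continuity of $\nabla u$ on $\cS$ follows from the convergence of gradients recalled in Section~\ref{sec:pre}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ops}]
By the mean value inequality, an infimum of superharmonic functions is superharmonic whenever it is continuous.

(a) The function $U^*$ is bounded for $y\in K$ and infinite otherwise. It is convex and lower semicontinuous in $y$, and Lipschitz in $t$. Its transform is Lipschitz and equals the convex envelope of $U$ in $x$:
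\[
U^{**}(t,x)=\inf\Big\{\sum_i\lambda_iU(t,x+\xi_i):\ \lambda_i\ge0,\ \sum_i\lambda_i=1,\ \sum_i\lambda_i\xi_i=0\Big\},
\]
where the sums are finite. Each of these sums is a superharmonic function of $(t,x)$, because $\Sigma$ is invariant under translations in $x$. So $U^{**}$ is superharmonic.

(b) If $(v_\alpha)$ is the family, apply (a) to $U=\inf_\alpha v_\alpha^*$, for which $U^*=\sup_\alpha v_\alpha$.

(c) By \cite[Thm.~16.4]{Rock}, $(v+g)^*(t,x)=\inf_\xi\big(v^*(t,x-\xi)+g^*(\xi)\big)$, where $g^*$ is the convex conjugate of $g$. This is again a continuous infimum of superharmonic functions.

(d) The function $\beta(y)=\int_{\R^m}\exp(\ip xy-h_K(x))\,dx$ is positive, smooth and convex on $\inte K$. For $y\in\partial K$ the exponent is Lipschitz in $x$ and vanishes on a ray, so the integral diverges. By Fatou's lemma, $\beta\to\infty$ at $\partial K$.

For $\epsilon>0$ let $v_\epsilon=v+\epsilon\beta$. The supremum defining $v_\epsilon^*(t,x)$ is attained at a unique interior point, so $v_\epsilon^*$ is smooth on $\Sigma$ by the implicit function theorem. Since $D^2v_\epsilon\ge D^2v$, formula \eqref{eq:L} gives $-\Delta v_\epsilon^*=\LL v_\epsilon\ge\LL v\ge0$. As $\epsilon\downarrow0$, the functions $v_\epsilon^*$ increase to $v^*$. Hence $v^*$ is superharmonic.
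\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} O.~Alvarez, J.-M.~Lasry and P.-L.~Lions, Convex viscosity solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997), 265--288.

\bibitem{BBST} J.~Backhoff-Veraguas, M.~Beiglb\"ock, W.~Schachermayer and B.~Tschiderer, Existence of Bass martingales and the martingale Benamou--Brenier problem in $\R^d$, arXiv:2306.11019.

\bibitem{Beurling} A.~Beurling, An extension of the Riemann mapping theorem, \emph{Acta Math.} 90 (1953), 117--130.

\bibitem{BFG} S.~Bock, M.~I.~Falc\~ao and K.~G\"urlebeck, Applications of Bergman kernel functions, \emph{Proceedings of the IKM}, Bauhaus-Universit\"at Weimar.

\bibitem{BDS} F.~Brackx, R.~Delanghe and F.~Sommen, \emph{Clifford analysis}, Pitman, 1982.

\bibitem{BW} S.~Brendle and M.~Warren, A boundary value problem for minimal Lagrangian graphs, \emph{J. Differential Geom.} 84 (2010), 267--287.

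\bibitem{Caffarelli} L.~A.~Caffarelli, Boundary regularity of maps with convex potentials II, \emph{Ann. of Math.} 144 (1996), 453--496.

\bibitem{GGS} S.~G.~Gal, J.~O.~Gonz\'alez-Cervantes and I.~Sabadini, On some geometric properties of slice regular functions of a quaternion variable, arXiv:1410.2623.

\bibitem{GS} G.~Gentili and D.~C.~Struppa, A new theory of regular functions of a quaternionic variable, \emph{Adv. Math.} 216 (2007), 279--301.

\bibitem{GP} R.~Ghiloni and A.~Perotti, Slice regular functions on real alternative algebras, \emph{Adv. Math.} 226 (2011), 1662--1691.

\bibitem{GW} S.~Gleason and T.~Wolff, Lewy's harmonic gradient maps in higher dimensions, \emph{Comm. Partial Differential Equations} 16 (1991), 1925--1968.

\bibitem{GCK} D.~Grob, D.~Constales and R.~S.~Krau\ss har, The hypercomplex Szeg\"o kernel method for 3D mapping problems, \emph{Proceedings of the 18th IKM}, Weimar, 2009.

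\bibitem{GM} K.~G\"urlebeck and J.~Morais, Bloch's theorem in the context of quaternion analysis, arXiv:1201.0530.

\bibitem{HS} W.~Hengartner and G.~Schober, On schlicht mappings to domains convex in one direction, \emph{Comment. Math. Helv.} 45 (1970), 303--314.

\bibitem{Lav62} M.~A.~Lavrent'ev, On the theory of mappings in space, \emph{Sibirsk. Mat. Zh.} 3 (1962), 710--714.

\bibitem{Lav64} M.~A.~Lavrent'ev, On the theory of mappings of three-dimensional domains, \emph{Sibirsk. Mat. Zh.} 5 (1964), 596--602.

\bibitem{Lewy} H.~Lewy, On the non-vanishing of the jacobian of a homeomorphism by harmonic gradients, \emph{Ann. of Math.} 88 (1968), 518--529.

\bibitem{Nguyen} H.~M.~Nguyen, Estimates of the Schwarz constant for monogenic functions in $\R^3$, arXiv:2611.16332.

\bibitem{Perotti} A.~Perotti, Cauchy-Riemann operators and local slice analysis over real alternative algebras, \emph{J. Math. Anal. Appl.} 516 (2022).

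\bibitem{Rock} R.~T.~Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem{SW} E.~M.~Stein and G.~Weiss, On the theory of harmonic functions of several variables I, \emph{Acta Math.} 103 (1960), 25--62.

\bibitem{Yan} A.~Yanushauskas, Harmonic mappings of three-dimensional domains, \emph{Siberian Math. J.} 11 (1970), 684--696.

\end{thebibliography}

\end{document}
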